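\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\inter}{int}

\begin{document}

\begin{center}
{\large LINEAR EQUATIONS OVER CONES\\ AT AND BELOW THE LOCAL SPECTRAL RADIUS}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract.}
Suppose that a real $n\times n$ matrix $A$ maps a proper cone $K$ into itself. We study the equation $(A-\lambda I)x=b$, $x\in K$, for $b\in K$. Tam and Schneider characterized its solvability when $\lambda$ exceeds the local spectral radius $\rho_b(A)$, and found the face of $K$ generated by $(A-\lambda I)K\cap K$ for $\lambda$ in an interval just below $\rho(A)$. We determine this face for every real $\lambda$ and every proper cone, by at most $n$ repetitions of an explicit reduction. One step, and hence a closed formula, suffices if $\lambda$ is not an eigenvalue or if $K$ is polyhedral; the latter case answers a question of Tam and Schneider. We extend their solvability criterion to all $\lambda$, as a criterion for solvability with some iterate $A^kb$ on the right, and show that the iterate cannot be omitted. For $\lambda$ just below $\rho_b(A)$ we decide solvability for $b$ itself, unless $K$ is nonpolyhedral and $b$ has odd order at least three. In that case the admissible values of $\lambda$ can form an arbitrary closed set. We also determine when the Collatz--Wielandt set $\Omega_1$ contains its supremum.

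\section{Introduction}

Throughout, $K$ is a proper cone in $\R^n$, that is, a closed, pointed convex cone with interior points, and $A$ is a real matrix with $AK\subseteq K$. A vector $b\in K$ and a real number $\lambda$ give rise to two equations,
\begin{equation}\label{first}
(\lambda I-A)x=b,\qquad x\in K,
\end{equation}
and
\begin{equation}\label{second}
(A-\lambda I)x=b,\qquad x\in K.
\end{equation}

The first is well understood. For $\lambda>0$ it is solvable exactly when $\rho_b(A)<\lambda$. This result goes back to Carlson [Car] for $M$-matrices. Its history and its form for cones are given by Tam and Schneider [T--S 2], and a version over semirings is given in [B--S--S].

Our subject is the second equation. After the work of Tam and Wu [T--W] on nonnegative matrices, it was taken up for general cones in [T--S 2], which is the closest earlier work; see [S--T] for a survey of the surrounding theory. Theorem 4.1 of [T--S 2] decides solvability when $\lambda>\rho_b(A)$. Theorem 4.19 of that paper finds the face $F_\lambda$ generated by the admissible right-hand sides when $\lambda$ lies strictly between the two largest real eigenvalues. For $\lambda=\rho(A)$, Corollary 4.8 there gives a face that includes $F_\lambda$, and the authors ask whether equality holds for polyhedral cones.

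We remove the restrictions on $\lambda$. The relevant object is the sum $V_{\ge\lambda}$ of the generalized eigenspaces of $A$ for its real eigenvalues $\mu\ge\lambda$. Writing $\Phi(S)$ for the face generated by $S$, we prove that
\begin{equation}\label{formula}
F_\lambda=\Phi(K\cap V_{\ge\lambda})\cap\{z\in K^*:A^Tz=\lambda z\}^\perp
\end{equation}
in three cases: for every cone if $\lambda$ is not an eigenvalue, for every $\lambda$ if the cone is polyhedral, and for a class of cones containing the positive semidefinite cones if $\lambda$ is semisimple (Theorem \ref{closed}). In general the right side of \eqref{formula} is the first step of a decreasing sequence of invariant faces, which reaches $F_\lambda$ within $n$ steps (Theorem \ref{face}). As many as $n-1$ steps may be needed.

For an individual vector $b$, Theorem \ref{eventual} extends the criterion of [T--S 2, Theorem 4.1] to all $\lambda$. The extended criterion characterizes solvability after $b$ is replaced by some iterate $A^kb$. It characterizes solvability for $b$ itself if $\lambda>\rho_b(A)$ or $AK=K$. We do not obtain a criterion for $b$ itself in all cases, and Example \ref{needk} shows that the cone, the invariant subspaces and the Jordan form do not determine the answer. For $\lambda$ just below $\rho_b(A)$, Theorem \ref{near} does give such a criterion, and Example \ref{wild} shows that each order of $b$ excluded there has to be excluded.

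In the last section we apply the results to another question left open in [T--S 2], namely when $\sup\Omega_1\in\Omega_1$.

\section{Preliminaries}

Our notation mostly follows [T--S 2]. We write $A\in\pi(K)$ for $AK\subseteq K$, $x\le y$ for $y-x\in K$, and $K^*$ for the dual cone. If $C\subseteq K$ is a convex cone, then $\Phi(C)$ consists of the vectors of $K$ that are majorized by a vector of $C$. It equals $\Phi(c)$ for each $c\in\relint C$, and it is invariant under $A$ if $C$ is.

The cyclic subspace $\spn\{x,Ax,A^2x,\dots\}$ is denoted by $W_x$, and the local spectral radius $\rho_x(A)$ is the spectral radius of $A$ on $W_x$. For real $\mu$ let $E_\mu$ be the nullspace of $(A-\mu I)^n$, and let $\nu_\mu(A)$ be the index of $\mu$, taken to be $0$ if $\mu$ is not an eigenvalue. Put
\[
V_{\ge\lambda}=\bigoplus_{\mu\ge\lambda}E_\mu,\qquad
V_{>\lambda}=\bigoplus_{\mu>\lambda}E_\mu .
\]
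Replacing $(A,\lambda)$ by $(A+cI,\lambda+c)$ with $c\ge0$ leaves unchanged equation \eqref{second}, these two subspaces, the cyclic subspaces and the invariant faces. We call this a {\it shift}. A shift can always make $A$ nonsingular and $\lambda$ positive.

We use the Perron--Frobenius theorem in the following form [B--P, Chapter 1]. If a linear map preserves a nonzero closed pointed convex cone $R$, then $R$ contains an eigenvector for the spectral radius of the restriction of the map to $\spn R$. We also need the solution of \eqref{first}.

\begin{theorem}[{[T--S 2, Theorem 3.1]}]\label{known}
Let $A\in\pi(K)$, $b\in K$ and $\lambda>0$. Equation \eqref{first} is solvable if and only if $\rho_b(A)<\lambda$. Its solutions are then the vectors $\sum_{j\ge0}\lambda^{-j-1}A^jb+u$ with $u\in K$ and $Au=\lambda u$.
\end{theorem}

By an {\it invariant cone} we mean a closed convex cone $Q\subseteq K$ with $AQ\subseteq Q$. Let $Q^D$ be the cone of linear functionals on $\spn Q$ that are nonnegative on $Q$. A {\it dual eigenvector} of $Q$ is a nonzero $z\in Q^D$ with $z\circ A=\mu z$. Then $\mu\ge0$, and $z$ is positive on $\relint Q$. We denote the least such $\mu$ by $\tau(Q)$, with $\tau(\{0\})=\infty$.

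\begin{remark}\label{orth}
Let $X$ be an invariant subspace and let $z\ne0$ be a functional on $X$ with $z\circ A=\mu z$. Since $z$ vanishes on $(A-\mu I)^nX$, it does not vanish on $X\cap E_\mu$, and it vanishes on the intersection of $X$ with any sum of the other generalized eigenspaces. Moreover, $z(x)=0$ implies that $z$ vanishes on $W_x$. In particular $z(x)\neq0$ if $X=W_x$.
\end{remark}

The following lemma is our main tool. The idea of applying the Perron--Frobenius theorem to a cone of separating functionals is old; compare Krein's theorem on eigenvectors of the adjoint [K--R] and the controllability criteria of [A--F--O].

\begin{lemma}\label{key}
Let $Q$ be an invariant cone, and let $U\subseteq\spn Q$ be a convex cone with $AU\subseteq U$. Then $U$ meets $\relint Q$ if and only if no dual eigenvector of $Q$ is nonpositive on $U$.
\end{lemma}

\begin{proof}
The ``only if'' part is clear. If $U$ misses $\relint Q$, the separation theorem in $\spn Q$ gives a nonzero element of $Q^D$ that is nonpositive on $U$. The elements of $Q^D$ that are nonpositive on $U$ thus form a nonzero closed pointed cone. This cone is preserved by $z\mapsto z\circ A$, so it contains an eigenvector of that map.
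\end{proof}

The next lemma is a variant of [T--W, Theorem 3.3] and [Tam, Theorem 5.1].

\begin{lemma}\label{tau}
Let $Q$ be an invariant cone and let $\lambda$ be real.

{\rm (i)} $V_{\ge\lambda}$ meets $\relint Q$ if and only if $\tau(Q)\ge\lambda$.

{\rm (ii)} $V_{>\lambda}$ meets $\relint Q$ if and only if $\tau(Q)>\lambda$.

{\rm (iii)} $(A-\lambda I)Q$ meets $\relint Q$ if and only if $\tau(Q)>\lambda$.
\end{lemma}

\begin{proof}
Let $z$ be a dual eigenvector with eigenvalue $\mu$. By Remark \ref{orth}, $z$ is nonpositive on the subspace $V_{\ge\lambda}\cap\spn Q$ exactly when $\mu<\lambda$, and on $V_{>\lambda}\cap\spn Q$ exactly when $\mu\le\lambda$. It is nonpositive on $(A-\lambda I)Q$ exactly when $\mu\le\lambda$. Apply Lemma \ref{key} to these three cones.
\end{proof}

\begin{lemma}\label{super}
If $x\in K$ and $Ax\ge\lambda x$, then there is a vector $u\in K\cap W_x\cap V_{\ge\lambda}$ with $K\cap W_x\subseteq\Phi(u)$.
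\end{lemma}

\begin{proof}
The invariant cone $Q=K\cap W_x$ spans $W_x$. A dual eigenvector $z$ of $Q$ with eigenvalue $\mu$ satisfies $z(x)>0$ by Remark \ref{orth}, and $(\mu-\lambda)z(x)=z(Ax-\lambda x)\ge0$. Hence $\tau(Q)\ge\lambda$, and we can take $u\in V_{\ge\lambda}\cap\relint Q$.
\end{proof}

\section{The equation $(A-\lambda I)x=b$, $x\in K$}

In the first theorem, the assumptions that $A$ is nonsingular and $\lambda$ is positive can always be met by a shift. Condition (b) is not affected by the shift.

\begin{theorem}\label{eventual}
Let $A\in\pi(K)$ be nonsingular, let $0\ne b\in K$, and let $\lambda>0$. The following are equivalent.
\begin{enumerate}
\item[\rm (a)] For some integer $k\ge0$, and then for all larger $k$, the equation $(A-\lambda I)x=A^kb$ has a solution $x\in K$.
\item[\rm (b)] There is a vector $u\in K\cap V_{\ge\lambda}$ such that
\[
b\in\Phi(u)\qquad\text{and}\qquad (A-\lambda I)u-b\in(A-\lambda I)W_b .
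\]
\item[\rm (c)] There is a vector $y\in\R^n$ with $(A-\lambda I)y=b$ such that the cone $Q=K\cap W_y$ spans $W_y$ and every dual eigenvector of $Q$ is positive at $y$.
\end{enumerate}
If $\lambda>\rho_b(A)$ or $AK=K$, these conditions are equivalent to the solvability of \eqref{second}.
\end{theorem}

\begin{proof}
If $x\in K$ is a solution for $k$, then $Ax$ is one for $k+1$. Note also that $(A-\lambda I)y=b$ implies $W_y=\R y+W_b$ and $(A-\lambda I)W_y=W_b$. Moreover, a functional $z$ on $W_y$ with $z\circ A=\mu z$ then satisfies
\begin{equation}\label{zy}
(\mu-\lambda)z(y)=z(b).
\end{equation}

(a)$\Rightarrow$(c): Put $y=A^{-k}x$. Then $W_y=W_x$, and this space is spanned by $Q$. A dual eigenvector $z$ of $Q$ has an eigenvalue $\mu>0$, and $z(y)=\mu^{-k}z(x)>0$ by Remark \ref{orth}.

(c)$\Rightarrow$(a): Put $y_j=\lambda^{-j}A^jy$. This sequence is increasing, because $y_{j+1}-y_j=\lambda^{-j-1}A^jb\in K$. Apply Lemma \ref{key} to the convex cone generated by the $y_j$. We obtain numbers $c_0,\dots,c_k\ge0$ with $\sum c_jy_j\in\relint Q$, and they are not all zero since $Q\ne\{0\}$. Then $(\sum c_j)y_k\ge\sum c_jy_j\ge0$. So $x=A^ky$ lies in $K$ and is a solution.

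(b)$\Rightarrow$(c): Choose $f\in W_b$ so that $y=u+f$ satisfies $(A-\lambda I)y=b$. Then $W_y=\R u+W_b$ is spanned by vectors of $K$. Let $z$ be a dual eigenvector of $Q$ with eigenvalue $\mu$. If $z(b)=0$, then $z$ vanishes on $W_b$, so $z(y)=z(u)\ge0$; also $z(y)\ne0$ by Remark \ref{orth}. If $z(b)>0$, then $z(u)>0$, because $cu-b\in Q$ for some $c>0$. Since $u\in V_{\ge\lambda}$, this forces $\mu\ge\lambda$, and \eqref{zy} gives $z(y)>0$.

(c)$\Rightarrow$(b): By \eqref{zy} we have $\tau(Q)\ge\lambda$. Let $y'\in W_y$ be the component of $y$ in $V_{\ge\lambda}$ along the remaining generalized eigenspaces. As $y-y'$ has no component in $E_\lambda$, it belongs to $(A-\lambda I)W_y=W_b$. Hence $y'$ lies in the convex cone
\[
U=V_{\ge\lambda}\cap(\R_+y+W_b),
\]
which is mapped into itself by $A$. Every dual eigenvector $z$ of $Q$ satisfies $z(y')=z(y)>0$. By Lemma \ref{key}, $U\cap\relint Q$ contains a vector $u=ty+f$ with $t\ge0$ and $f\in W_b$. After adding a small positive multiple of $y'$ and rescaling, we may assume that $t=1$. Then $b\in Q\subseteq\Phi(u)$ and $(A-\lambda I)u-b=(A-\lambda I)f$.

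{\it Last part.} Solvability of \eqref{second} is condition (a) with $k=0$. Conversely, if $AK=K$ and $x$ is as in (a), then $A^{-k}x$ solves \eqref{second}. Suppose that $\lambda>\rho_b(A)$ and that $u$ is as in (b). Then $(A-\lambda I)u\in W_b\cap V_{\ge\lambda}=\{0\}$. So $\Phi(u)$ is an invariant face, and it contains $x^0=\sum_{j\ge0}\lambda^{-j-1}A^jb$. For large $t$ the vector $tu-x^0$ solves \eqref{second}.
\end{proof}

\begin{remark}
For $\lambda>\rho_b(A)$, condition (b) says that $b$ is majorized by an eigenvector in $K$ for $\lambda$. This is the criterion of [T--S 2, Theorem 4.1], and the solution $tu-x^0$ is taken from its proof. For $\lambda=\rho_b(A)$, the vector $u$ in (b) is necessarily a generalized eigenvector for $\lambda$; compare the necessary condition in [T--S 2, Theorem 4.5]. If $\lambda$ is not an eigenvalue, then $(A-\lambda I)W_b=W_b$, and (b) reduces to
\[
b\in\Phi(K\cap W_b\cap V_{>\lambda}).
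\]
\end{remark}

\begin{example}\label{needk}
The exponent $k$ cannot be omitted or bounded in terms of $n$, either for $\lambda=\rho_b(A)$ or for $\lambda<\rho_b(A)$. Take $K=\R^3_+$, $t>0$, and
\[
A=\begin{pmatrix}1&1&t\\0&1&1\\0&0&1\end{pmatrix},\qquad
b=\begin{pmatrix}1\\1\\0\end{pmatrix},\qquad
A^kb=\begin{pmatrix}k+1\\1\\0\end{pmatrix}.
\]
For $\lambda=1$, the equation $(A-\lambda I)x=A^kb$ is solvable in $K$ exactly when $k+1\ge t$. For $0<\lambda<1$, it is solvable exactly when $k+1\ge1/(1-\lambda)$. In particular, \eqref{second} with $\lambda=1$ is solvable if and only if $t\le1$, although the Jordan form, the digraph and the invariant subspaces of $A$ do not depend on $t$.
\end{example}

Just below $\rho_b(A)$ one can nevertheless say more about $b$ itself. Let $0\ne b\in K$ and $\rho=\rho_b(A)$, and let $b_\rho$ be the component of $b$ in $E_\rho$. By [T--S 1, Theorem 4.7 and Corollary 4.8], $b_\rho$ is nonzero, and if $m$ is its order as a generalized eigenvector, then $(A-\rho I)^{m-1}b_\rho\in K$. The number $m$ is the {\it order} of $b$.

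\begin{theorem}\label{near}
Let $A\in\pi(K)$, let $0\ne b\in K$ have order $m$, and put $\rho=\rho_b(A)$. Consider the following statements.
\begin{enumerate}
\item[\rm (a)] $m=1$ and $b\in\Phi(b_\rho)$.
\item[\rm (b)] Equation \eqref{second} is solvable for all $\lambda<\rho$ sufficiently close to $\rho$.
\item[\rm (c)] Equation \eqref{second} is solvable for a sequence of values $\lambda<\rho$ tending to $\rho$.
\end{enumerate}
Then {\rm (a)}$\Rightarrow${\rm (b)}$\Rightarrow${\rm (c)}. The three are equivalent if $K$ is polyhedral, if $m=1$, or if $m$ is even.
\end{theorem}

\begin{proof}
Put $N=A-\rho I$ and $\varepsilon=\rho-\lambda$. We take $\varepsilon>0$ so small that $A$ has no eigenvalue in $[\lambda,\rho)$. The only solution of $(A-\lambda I)x=b$ in $\R^n$ lies in $W_b$, and as $\varepsilon\to0$ it has the form
\begin{equation}\label{laurent}
x_\varepsilon=\sum_{j=0}^{m-1}(-1)^j\varepsilon^{-j-1}N^jb_\rho+O(1).
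\end{equation}

If (a) holds, $\Phi(b_\rho)$ is an invariant face whose span includes $W_b$. The vectors $\varepsilon x_\varepsilon$ lie in this span and tend to $b_\rho\in\relint\Phi(b_\rho)$. This gives (b), and (b) clearly implies (c).

Assume (c). If $m$ were even, then $\varepsilon^mx_\varepsilon$ would tend to $-N^{m-1}b_\rho$, which is not in $K$. So $m$ is odd. If $m=1$, apply Lemma \ref{super} to a vector $x_\varepsilon\in K$. Since $W_{x_\varepsilon}=W_b$ and $W_b\cap V_{\ge\lambda}=\R b_\rho$, we obtain $b\in\Phi(b_\rho)$.

It remains to exclude $m\ge2$ when $K$ is polyhedral. We use [Tam, Theorem 7.5]: if $B$ preserves a polyhedral proper cone and $\nu$ is the index of $\rho(B)$, then there is a vector $v$ such that $(B-\rho(B)I)^\nu v=0$ and $(B-\rho(B)I)^jv$ is a nonzero vector of the cone for $0\le j<\nu$. Apply this to the map $z\mapsto z\circ A$ on $(K\cap W_b)^D$, whose spectral radius is $\rho$ and has index $m$. We obtain nonzero $z,z_1\in(K\cap W_b)^D$ with $z\circ N=z_1$ and $z_1\circ N=0$. By Remark \ref{orth}, $z_1(b)>0$. Therefore
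\[
z(x_\varepsilon)=\varepsilon^{-1}z(b)-\varepsilon^{-2}z_1(b)<0
\]
for all small $\varepsilon$, contrary to (c).
\end{proof}

\begin{remark}\label{eigen}
Put $\hat b=(I+A)^{n-1}b$, so that $\Phi(\hat b)$ is the smallest invariant face containing $b$ [T--S 1, Lemma 2.1]. Then condition (a) of Theorem \ref{near} holds if and only if $\relint\Phi(\hat b)$ contains an eigenvector of $A$.

Indeed, (a) gives $\Phi(\hat b)=\Phi(b_\rho)$. Conversely, let $u$ be such an eigenvector. Then $b\le cu$ and $u\le c\hat b$ for some $c>0$, so the eigenvalue of $u$ is $\rho$. For $s>\rho$ the map $R_s=(s-\rho)\sum_{j\ge0}s^{-j-1}A^j$ is defined on $\spn\Phi(u)$, preserves the order and fixes $u$. Hence $R_sb$ stays bounded as $s\downarrow\rho$, which gives $m=1$. Letting $s\downarrow\rho$ in $u\le cR_s\hat b$, we get $u\in\Phi(b_\rho)$, and so $b\in\Phi(b_\rho)$.
\end{remark}

\begin{coro}
Let $P$ be a nonnegative matrix, let $0\ne b\in\R^n_+$, and let $\mathcal C$ be the collection of classes of $P$ with access to the support of $b$. For $\lambda<\rho_b(P)$ sufficiently close to $\rho_b(P)$, the equation $(P-\lambda I)x=b$ has a nonnegative solution if and only if the classes final in $\mathcal C$ are exactly the classes $\alpha\in\mathcal C$ with $\rho(P_{\alpha\alpha})=\rho_b(P)$.
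\end{coro}

\begin{proof}
The support of $\hat b$ is the union $J$ of the classes in $\mathcal C$, and $\rho(P_{JJ})=\rho_b(P)$. The stated condition is the classical criterion for $P_{JJ}$ to have a positive eigenvector [B--P, Theorem 2.3.10]. Apply Theorem \ref{near} and Remark \ref{eigen}.
\end{proof}

\begin{remark}
Statement (b) of Theorem \ref{near} is an anti-maximum principle in the sense of Cl\'ement and Peletier [C--P], and the proof of (a)$\Rightarrow$(b) is the usual argument at a simple pole. It was obtained in [T--S 2, Corollary 4.18] under the stronger assumption that $\Phi(\hat b)$ is a minimal nonzero invariant face. The characterizations on Banach lattices in [D--G--K] and [A--G] concern all positive right-hand sides, and involve a geometrically simple eigenvalue with a strictly positive dual eigenvector. Theorem \ref{near} concerns a single right-hand side and assumes no irreducibility.
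\end{remark}

For each order not covered by Theorem \ref{near}, the set of admissible $\lambda$ can be prescribed.

\begin{example}\label{wild}
Let $n\ge3$ be odd, let $A$ be the upper triangular Jordan block of size $n$ with eigenvalue $1$, and let $b=e_n$, a vector of order $n$. Let $\Lambda$ be any relatively closed subset of $[0,1)$. We construct a proper cone $K$, with $A\in\pi(K)$ and $b\in K$, such that for $0\le\lambda<1$ equation \eqref{second} is solvable if and only if $\lambda\in\Lambda$.

With $s=1/(1-\lambda)$ we have
\[
(A-\lambda I)^{-1}b=s\,v(s),\qquad v(s)=\sum_{j=0}^{n-1}(-s)^je_{n-j}.
\]
The set $\Lambda$ corresponds to a closed set $S\subseteq[1,\infty)$. Let $K$ be the convex cone generated by $e_1,\dots,e_n$ and the vectors $s^{1-n}v(s)$, $s\in S$. These generators form a compact set, since $s^{1-n}v(s)\to e_1$ as $s\to\infty$. Each has a positive coordinate sum, since that of $v(s)$ is $(1+s^n)/(1+s)$. So $K$ is proper. It is invariant because $Av(s)=\lambda v(s)+s^{-1}b$.

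Let $s_0\ge1$ lie outside $S$. Choose $0<\delta\le1$ with $(s-s_0)^2\ge\delta$ for all $s\in S$. The functional
\[
x\longmapsto x_{n-2}+2s_0x_{n-1}+(s_0^2-\delta)x_n
\]
takes the value $(s-s_0)^2-\delta$ at $v(s)$. It is nonnegative on $K$ and negative at $v(s_0)$, which proves the claim.

In particular, neither implication in Theorem \ref{near} can be reversed for vectors of order $n$. Note that the invariant faces other than $K$ do not depend on $\Lambda$: they are the cones generated by $e_1,\dots,e_j$ with $0\le j<n$.
\end{example}

\section{The face generated by $(A-\lambda I)K\cap K$}

Fix a real number $\lambda$. We shall determine the faces generated by the right-hand sides and by the solutions of \eqref{second}, namely
\[
F_\lambda=\Phi\big((A-\lambda I)K\cap K\big),\qquad
G_\lambda=\Phi\big(\{x\in K:Ax\ge\lambda x\}\big).
\]
For an invariant face $F$ put
\[
K_F=\{x\in K:(A-\lambda I)x\in\spn F\}.
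\]
This is the intersection of $K$ with an invariant subspace, and it includes $F$. Let $Z(F)$ be the set of those dual eigenvectors of $F$ with eigenvalue $\lambda$ that are nonpositive on $(A-\lambda I)K_F$. Define
\[
T(F)=\{y\in F\cap\Phi(K_F\cap V_{\ge\lambda}):\ z(y)=0\text{ for all }z\in Z(F)\}.
\]
As an intersection of invariant faces, $T(F)$ is an invariant face included in $F$. For $F=K$ we have $K_F=K$, and $Z(K)$ contains every dual eigenvector of $K$ with eigenvalue $\lambda$. Thus $T(K)$ is the right side of \eqref{formula}.

\begin{theorem}\label{face}
Let $A\in\pi(K)$ and let $\lambda$ be real. Then
\[
F_\lambda=T^n(K)\qquad\text{and}\qquad G_\lambda=\Phi(K_{F_\lambda}).
\]
Moreover, an invariant face $F$ satisfies $T(F)=F$ if and only if \eqref{second} is solvable for some $b\in\relint F$.
\end{theorem}

\begin{proof}
We first show that, for every invariant face $F$,
\begin{equation}\label{step}
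(A-\lambda I)K\cap F\subseteq T(F).
\end{equation}
Let $x\in K$ and $b=(A-\lambda I)x\in F$. Since $(A-\lambda I)W_x=W_b\subseteq\spn F$, we have $K\cap W_x\subseteq K_F$. Lemma \ref{super} therefore gives $b\in\Phi(K_F\cap V_{\ge\lambda})$. For $z\in Z(F)$ we have both $z(b)\le0$ and $z(b)\ge0$. This proves \eqref{step}. In particular $T(F)=F$ if $(A-\lambda I)K$ meets $\relint F$.

Conversely, let $T(F)=F$, and suppose that $(A-\lambda I)K_F$ misses $\relint F$. By Lemma \ref{key}, some dual eigenvector $z$ of $F$ is nonpositive on $(A-\lambda I)K_F$. Its eigenvalue $\mu$ is at most $\lambda$, because $F\subseteq K_F$. If $\mu=\lambda$, then $z\in Z(F)$, so $z$ vanishes on $T(F)=F$, which is impossible. Hence $\mu<\lambda$. Define a functional on $\spn K_F$ by
\[
w(x)=-z\big((A-\lambda I)x\big).
\]
It is nonnegative on $K_F$, satisfies $w\circ A=\mu w$, and agrees with $(\lambda-\mu)z$ on $F$. By Remark \ref{orth} it vanishes on $K_F\cap V_{\ge\lambda}$. Now let $y\in F=T(F)$. There is a vector $u\in K_F\cap V_{\ge\lambda}$ with $y\le u$. Then $u-y\in K_F$, and so $0\le w(y)\le w(u)=0$. Again $z$ vanishes on $F$, a contradiction. This proves the last assertion.

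The dimension drops at each strict inclusion in $K\supseteq T(K)\supseteq T^2(K)\supseteq\cdots$. Hence $F=T^n(K)$ satisfies $T(F)=F$. By \eqref{step} and induction, $F$ includes $(A-\lambda I)K\cap K$. We have just seen that this set meets $\relint F$. Thus $F=F_\lambda$.

Clearly $G_\lambda\subseteq\Phi(K_F)$. Choose $x_1\in K$ with $(A-\lambda I)x_1\in\relint F$. If $x\in K_F$, then $(A-\lambda I)(x+tx_1)\in F$ for large $t$. So $x+tx_1$, and with it $x$, belongs to $G_\lambda$.
\end{proof}

The sequence $T^j(K)$ is a form of the facial reduction of Borwein and Wolkowicz [B--W]. What is special here is that the reducing functionals are eigenvectors for the single eigenvalue $\lambda$, while all smaller eigenvalues are dealt with through the subspace $V_{\ge\lambda}$.

We next give three cases in which one step suffices. The cone $K$ is called {\it nice} (see [Pat]) if, for every face $F$, each functional in $F^D$ is the restriction of an element of $K^*$. A face $Y$ of $K^*$ is {\it exposed} if $Y=K^*\cap(K\cap Y^\perp)^\perp$. The cone of positive semidefinite matrices is nice and self-dual, and all its faces are exposed.

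\begin{theorem}\label{closed}
Let $A\in\pi(K)$ and let $\lambda$ be real. Then
\begin{equation}\label{sandwich}
\Phi(K\cap V_{>\lambda})\subseteq F_\lambda\subseteq G_\lambda\subseteq\Phi(K\cap V_{\ge\lambda}).
\end{equation}
The equalities
\[
G_\lambda=\Phi(K\cap V_{\ge\lambda}),\qquad
F_\lambda=\Phi(K\cap V_{\ge\lambda})\cap\{z\in K^*:A^Tz=\lambda z\}^\perp
\]
hold in each of the following cases.
\begin{enumerate}
\item[\rm (i)] $\lambda$ is not an eigenvalue of $A$. Here $F_\lambda=G_\lambda=\Phi(K\cap V_{>\lambda})$.
\item[\rm (ii)] $K$ is polyhedral.
\item[\rm (iii)] $K$ is nice, all faces of $K^*$ are exposed, and $\nu_\lambda(A)\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
After a shift we may assume that $\lambda>0$. Write $H=\Phi(K\cap V_{>\lambda})$ and $G=\Phi(K\cap V_{\ge\lambda})$. Since $V_{>\lambda}$ meets $\relint H$, parts (ii) and (iii) of Lemma \ref{tau} give $H\subseteq F_\lambda$. Theorem \ref{face} gives $F_\lambda\subseteq K_{F_\lambda}\subseteq G_\lambda$, and Lemma \ref{super} gives $G_\lambda\subseteq G$. This proves \eqref{sandwich}. We also have $F_\lambda\subseteq T(K)\subseteq G$. It remains to prove that $G\subseteq G_\lambda$ and $T(K)\subseteq F_\lambda$ in each case.

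\smallskip
(i) Here $H=G$, and there is nothing more to prove.

\smallskip
(ii) We use Tucker's complementarity theorem [Tuc] in the following form. If $C$ is a polyhedral proper cone and $L$ is a subspace, then
\begin{equation}\label{tucker}
\Phi(C\cap L)=C\cap(C^*\cap L^\perp)^\perp .
\end{equation}
The inclusion from left to right is clear. For the other, let $c\in C^*$ expose $\Phi(C\cap L)$. Then $-c\in(C\cap L)^*=C^*+L^\perp$, so $c+c'\in C^*\cap L^\perp$ for some $c'\in C^*$. A vector of $C$ that is orthogonal to $c+c'$ is orthogonal to $c$, as required.

Take $C=K\times K$, and let $L$ be the graph of $A-\lambda I$. The left side of \eqref{tucker} is $G_\lambda\times F_\lambda$. The cone $C^*\cap L^\perp$ consists of the pairs $(w,z)$ with
\begin{equation}\label{pairs}
w,z\in K^*,\qquad(\lambda I-A^T)z=w.
\end{equation}
So $G_\lambda$ consists of the vectors of $K$ orthogonal to all such $w$, and $F_\lambda$ consists of those orthogonal to all such $z$. By Theorem \ref{known}, applied to $A^T$, we have $\rho_w(A^T)<\lambda$ and $z=z^0+z^1$, where $z^0,z^1\in K^*$, $\rho_{z^0}(A^T)<\lambda$ and $A^Tz^1=\lambda z^1$. The vectors $w$ and $z^0$ are orthogonal to $V_{\ge\lambda}$, and hence to $G$. The vector $z^1$ is orthogonal to $T(K)$. Thus $G\subseteq G_\lambda$ and $T(K)\subseteq F_\lambda$.

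\smallskip
(iii) The set $Y=\{w\in K^*:\rho_w(A^T)\le\lambda\}$ is an $A^T$-invariant face of $K^*$, as one sees by computing local spectral radii with a monotone norm. It is orthogonal to $V_{>\lambda}$. We claim that
\begin{equation}\label{Y}
K^*\cap H^\perp=Y.
\end{equation}
Put $H'=K\cap Y^\perp$. This is an invariant face including $H$, and $K^*\cap(H')^\perp=Y$ because $Y$ is exposed. Suppose that $H'$ has a dual eigenvector $z$ with eigenvalue $\mu\le\lambda$. Let $R$ be the closed $A^T$-invariant cone of all $w\in K^*$ that restrict to a nonnegative multiple of $z$. An eigenvector of $A^T$ in $R$ either has eigenvalue $\mu$, or vanishes on $H'$ and so lies in $Y$. By the Perron--Frobenius theorem, the spectral radius of $A^T$ on $\spn R$ is at most $\lambda$. Hence $R\subseteq Y$. But $K$ is nice, so $R$ contains an extension of $z$, and this is not orthogonal to $H'$. The contradiction shows that $\tau(H')>\lambda$. By Lemma \ref{tau}(ii) we have $H'=H$, and \eqref{Y} follows.

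Choose $x\in V_{\ge\lambda}\cap\relint G$, and let $x_\lambda\in\spn G$ be its component in $E_\lambda$. As $\nu_\lambda(A)\le1$, we have $Ax_\lambda=\lambda x_\lambda$. Suppose that $z\in G^D$ vanishes on $U=\R x_\lambda+\spn H$. An extension of $z$ in $K^*$ lies in $Y$ by \eqref{Y}, so it is orthogonal to $x-x_\lambda\in V_{>\lambda}$. Thus $z(x)=0$, and $z=0$. By Lemma \ref{key} there is a vector $x'\in U\cap\relint G$. Since $(A-\lambda I)x'\in\spn H\subseteq\spn F_\lambda$, Theorem \ref{face} gives $x'\in G_\lambda$. Therefore $G=G_\lambda$.

Finally, put $F=T(K)$. Suppose that $F$ has a dual eigenvector $z$ with eigenvalue $\lambda$. It vanishes on $K\cap V_{>\lambda}\subseteq F$, and hence on $H$. By niceness and \eqref{Y}, it has an extension $w\in Y$. Because $\nu_\lambda(A)\le1$, the limit
\[
w_0=\lim_{s\downarrow\lambda}\,(s-\lambda)\sum_{j\ge0}s^{-j-1}(A^T)^jw
\]
exists. It belongs to $K^*$, satisfies $A^Tw_0=\lambda w_0$, and restricts to $z$. This contradicts the definition of $T(K)$.

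Consequently no dual eigenvector of $F$ vanishes on $(A-\lambda I)\spn F$. By Lemma \ref{key} there is a vector $f\in\spn F$ with $(A-\lambda I)f\in\relint F$. Since $G=G_\lambda$, there is also a vector $g\in\relint G$ with $Ag\ge\lambda g$. For large $t$ we have $f+tg\in K$ and $(A-\lambda I)(f+tg)\ge(A-\lambda I)f$. Hence $F\subseteq F_\lambda$.
\end{proof}

When $\lambda$ lies strictly between the two largest real eigenvalues, $V_{>\lambda}=E_{\rho(A)}$, and case (i) is [T--S 2, Theorem 4.19]. For $\lambda=\rho(A)$, case (ii) answers the question asked after Theorem 4.13 of that paper.

\begin{coro}
If $K$ is polyhedral, $A\in\pi(K)$ and $\rho=\rho(A)$, then
\[
\Phi\big((A-\rho I)K\cap K\big)=\Phi(K\cap E_\rho)\cap\{z\in K^*:A^Tz=\rho z\}^\perp .
\]
That is, the first inclusion in {\rm [T--S 2, Corollary 4.8]} is an equality.
\end{coro}

For nonnegative matrices we obtain the following extension of [T--S 2, Theorem 4.13 and Corollary 4.20] to all $\lambda$.

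\begin{coro}
Let $P$ be a nonnegative matrix, let $K=\R^n_+$, and let $\lambda$ be real. For an index $i$ in the class $\alpha$ of $P$, we have $e_i\in F_\lambda$ if and only if $\alpha$ has access either to a class $\beta$ with $\rho(P_{\beta\beta})>\lambda$, or to a class $\beta\ne\alpha$ with $\rho(P_{\beta\beta})=\lambda$.
\end{coro}

\begin{proof}
We may assume that $\lambda>0$. By Theorem \ref{known}, the vectors $w$ in \eqref{pairs} form the face $\{w\ge0:\rho_w(P^T)<\lambda\}$. So $e_i\in G_\lambda$ if and only if $\rho_{e_i}(P^T)\ge\lambda$. This means that $\alpha$ has access to a class $\beta$ with $\rho(P_{\beta\beta})\ge\lambda$.

Call a class $\gamma$ {\it terminal} if $\rho(P_{\gamma\gamma})=\lambda$ and all other classes accessible from $\gamma$ have smaller spectral radius. By the Frobenius--Victory theorem [T--S 1, Theorem 3.3], the supports of the nonnegative eigenvectors of $P^T$ for $\lambda$ cover exactly the classes accessible from terminal classes. By Theorem \ref{closed}(ii), passing from $G_\lambda$ to $F_\lambda$ therefore removes just the terminal classes.
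\end{proof}

For general cones the iteration in Theorem \ref{face} is needed, and so is the sign condition in the definition of $Z(F)$.

\begin{example}\label{long}
Let $n=d+1\ge3$, and denote the standard basis by $e_0,\dots,e_d$. Let $Ne_0=Ne_1=0$ and $Ne_j=e_{j-1}$ for $j\ge2$. Define commuting matrices $A_+$ and $A_-$ by
\[
A_\pm e_0=3e_0,\qquad A_\pm e_j=e_j\pm Ne_j\quad(1\le j\le d).
\]
Let $K$ be the convex cone generated by $e_0$ and the vectors
\[
3^{-p-q}A_+^pA_-^q(e_0+e_j),\qquad p,q\ge0,\quad1\le j\le d.
\]
Such a vector lies in the hyperplane $x_0=1$, at $\ell_1$-distance at most $(2/3)^{p+q}$ from $e_0$. So the generators form a compact set, $K$ is proper, and $A_\pm\in\pi(K)$. The last nonzero coordinate of each generator is positive. It follows that $L_j=K\cap\spn\{e_0,\dots,e_j\}$ is an invariant face of dimension $j+1$. Take $\lambda=1$, so that $V_{\ge\lambda}=\R^n$.

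For $A_+$, the vector $x=e_0+\sum_{j=1}^d(e_0+e_j)$ lies in $\inter K$, and
\[
(A_+-I)x=(d+3)e_0+\sum_{j=1}^{d-1}(e_0+e_j)\in\relint L_{d-1}.
\]
The range of $A_+-I$ is $\spn L_{d-1}$. Hence $F_\lambda=L_{d-1}$ and $G_\lambda=K$.

For $A_-$, we have $K_{L_j}=L_{j+1}$ when $j<d$. For $j\ge1$, the dual eigenvectors of $L_j$ with eigenvalue $1$ are the positive multiples of the coordinate $x_j$. They belong to $Z(L_j)$, because the $j$th coordinate of $(A_--I)x$ is $-x_{j+1}$ if $j<d$ and is $0$ if $j=d$. Thus $T(L_j)=L_{j-1}$ for $j\ge1$, while $T(L_0)=L_0$. Hence $F_\lambda=L_0$ and $G_\lambda=L_1$, and exactly $n-1$ steps are needed.

The matrices $A_+$ and $A_-$ have the same invariant subspaces, and the same Jordan form on each of them. So these data, together with $K$, do not determine $F_\lambda$ when $\lambda$ is an eigenvalue.
\end{example}

We have not decided whether $n$ steps are ever needed when $n\ge2$.

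\section{The Collatz--Wielandt set $\Omega_1$}

Recall that $\Omega_1$ is the set of all $\omega\ge0$ such that $Ax\ge\omega x$ for some $x\in\inter K$. Its supremum is $\tau=\tau(K)$ [T--W, Theorem 3.3]. Tam showed that the supremum is attained for polyhedral cones, but not for all cones [Tam, Corollary 5.2 and Example 5.5]. The problem of saying when it is attained is discussed at the end of Section 5 of [T--S 2].

\begin{theorem}\label{cw}
Let $A\in\pi(K)$, let $\tau=\sup\Omega_1$, and form $T$ with $\lambda=\tau$. Then $\tau\in\Omega_1$ if and only if the subspace
\[
\{x\in\R^n:(A-\tau I)x\in\spn T^n(K)\}
\]
meets $\inter K$. This is always so if $K$ is nice, all faces of $K^*$ are exposed, and $\nu_\tau(A)=1$. In particular, it is so for every linear map that preserves a positive semidefinite cone and has $\tau$ as a semisimple eigenvalue.
\end{theorem}

\begin{proof}
We have $\tau\in\Omega_1$ if and only if $G_\tau=K$. The first assertion therefore follows from Theorem \ref{face}. By Lemma \ref{tau}(i), $\Phi(K\cap V_{\ge\tau})=K$, so the second follows from Theorem \ref{closed}(iii).
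\end{proof}

In Example \ref{long}, $\tau=1$ for both matrices, and the supremum is attained for $A_+$ but not for $A_-$. Our last example shows that, in Theorems \ref{closed}(iii) and \ref{cw}, neither the assumption on the index nor the pair of assumptions on the cone can be dropped.

\begin{example}
Let $K$ be the cone of positive semidefinite matrices $X=\left(\begin{smallmatrix}p&q\\q&r\end{smallmatrix}\right)$, and let $A(X)=JXJ^T$ with $J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The only eigenvalue of $A$ is $1$, and
\[
A(X)-X=\begin{pmatrix}2q+r&r\\r&0\end{pmatrix}.
\]
If this matrix and $X$ both lie in $K$, then $r=q=0$. So $\tau=1\notin\Omega_1$ and $F_1=\{0\}$, whereas $T(K)$ is the ray $r=q=0$.

Next let $A=\operatorname{diag}(3,2,1)$, and let $K$ be the proper cone generated by $e_1$ and the vectors $(3^k,2^k,1)^T$, $k\ge0$. Here $\tau=1$ is a simple eigenvalue. The only vectors of $K$ with a zero second or third coordinate are the nonnegative multiples of $e_1$. If $x$ and $(A-I)x=(2x_1,x_2,0)^T$ both lie in $K$, it follows that $x$ is such a multiple. So again $\tau\notin\Omega_1$.
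\end{example}

\end{document}
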